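\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cstar}{\C^{\times}}
\newcommand{\ucs}{\underline{\C}^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title{The Exact Sequence of a Bundle 2-Gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stevenson's theorem that a bundle 2-gerbe on $M$
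has a class in $H^4(M;\Z)$, that it carries a connection whose four form
represents this class, and that the class vanishes exactly when the bundle
2-gerbe is trivial. All three statements are read off from one exact
sequence of abelian sheaves.
\end{abstract}

\maketitle

\section{Introduction}

A principal $\cstar$ bundle on a manifold $M$ has a class in $H^2(M;\Z)$.
This class is the obstruction to triviality, and it is represented by the
curvature of any connection. Gerbes \cite{Bry} and Murray's bundle gerbes
\cite{Mur} play the same part in degree three. In degree four there are the
2-gerbes of Breen \cite{Bre} and the bundle 2-gerbes proposed by Carey,
Murray and Wang \cite{CMW}. Stevenson \cite{Ste1,Ste2} gave the definition
now in use, in which the product is associative only up to a coherent
transformation, and proved the following theorem
\cite[Chapters 10--13]{Ste1}. The terms are recalled in
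Sections~\ref{sec:def} and~\ref{sec:stable}.

\begin{theorem}[\cite{Ste1}]\label{thm:main}
Let $(Q,Y,X,M)$ be a bundle 2-gerbe or a stable bundle 2-gerbe.
\begin{enumerate}
\item $Q$ determines a class $D_4(Q)\in H^3(M;\ucs)\cong H^4(M;\Z)$.
\item $Q$ has a connection, and every connection has a 2-curving $K$. The
form $dK$ is the pullback of a closed four form $\Theta$ on $M$.
\item Any connection and 2-curving determine a Deligne class refining
$D_4(Q)$, and $\Theta/2\pi\sqrt{-1}$ represents the image of $D_4(Q)$ in de
Rham cohomology. In particular it has integral periods.
\item $D_4(Q)=0$ if and only if $Q$ is trivial.
\end{enumerate}
\end{theorem}

The proofs in \cite{Ste1,Ste2} take place in the 2-category of bundle
gerbes. One chooses a connection on $Q$, follows its failure to respect the
product over $X^{[3]}$, $X^{[4]}$ and $X^{[5]}$, descending bundles and
connections on the way, and then corrects it. The \v Cech class, its
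comparison with $\Theta$ and the trivialisation each need a further gluing
argument. The stable theory was developed in the same 2-categorical setting
in \cite{Joh,Wal}, and a general descent theory is given in \cite{NS}.
Simpler treatments are known for more rigid objects: Roberts and Vozzo
\cite{RV} have a short existence proof for connections on rigid bundle
2-gerbes, and Kottke and Melrose \cite{KM} prove the analogues of (1) and (4)
for bigerbes. One can also define higher gerbes by simplicial cocycles from
the outset, as in \cite{GST}.

Here we keep Stevenson's objects and attach to each of them an exact
sequence of abelian sheaves
\begin{equation}\label{eq:seq}
0\to\ucs\xrightarrow{\ \iota\ }E\xrightarrow{\ \partial\ }\Z[Y]
\xrightarrow{\ \partial\ }\Z[X]\xrightarrow{\ \partial\ }\Z\to0 .
\end{equation}
The class $D_4(Q)$ is the class of this extension. A connection with a
2-curving is a map from \eqref{eq:seq} to the de Rham complex, found by
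extending a homomorphism three times. Part (3) is the naturality of
connecting homomorphisms, and a trivialisation is written down using the
addition in $E$. No descent theorem for bundles, connections or bundle
gerbes is needed, and we quote only textbook sheaf cohomology.

The tools are classical. Our triangles and tetrahedra come from the nerve of
a bicategory \cite{Dus2}, and the cocycle on them is the attaching cocycle
of a higher torsor in the sense of Duskin and Glenn \cite{Dus1,Gle}. On an
open cover it is already in \cite[\S11.1]{Ste1}. Lemma~\ref{lem:cone} is the
acyclicity of a hypercover \cite{Ver}, proved by a cone as in \cite{Mur}.
The passage from cocycles to extensions is Yoneda's \cite{Yon}, and
replacing stacks by complexes of abelian sheaves goes back to Deligne
\cite{Del}. What we have not found in the literature is the use of
\eqref{eq:seq} for bundle 2-gerbes, and in particular
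Lemmas~\ref{lem:arrows} and~\ref{lem:mu}. These express all the structure of
$Q$ inside $E$, so that connections and trivialisations are obtained for $Q$
itself rather than for an equivalent object.

Section~\ref{sec:def} reviews the definitions and Section~\ref{sec:seq}
constructs \eqref{eq:seq} and $D_4(Q)$. Sections~\ref{sec:conn},
\ref{sec:comp} and~\ref{sec:triv} prove parts (2), (3) and (4) for bundle
2-gerbes. Section~\ref{sec:stable} treats the stable case.

\section{Review of bundle 2-gerbes}\label{sec:def}

As in \cite{Ste1}, manifolds may be infinite dimensional and the fibre
products which occur are taken to be manifolds. We assume that $M$, $X$ and
$Y$ are paracompact and have smooth partitions of unity. Forms are complex
valued. A variable point $n$ of a manifold stands for a smooth map into it,
and $\omega(n)$ is the pullback of a form $\omega$ by that map.

A \emph{bundle gerbe} $(Q,Y,N)$ consists of a surjection $Y\to N$ with local
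sections, a principal $\cstar$ bundle $Q$ on $Y^{[2]}=Y\times_NY$, and an
associative product on $Q$, equivariant in each factor. We write
$q\colon y\To y'$ for $q\in Q_{(y,y')}$, and $q'q\colon y\To y''$ for its
product with $q'\colon y'\To y''$. This makes $Q$ a groupoid, whose
identities are written $1$.

\begin{definition}[{\cite[\S7.1]{Ste1}}]\label{def:b2g}
A \emph{bundle 2-gerbe} $(Q,Y,X,M)$ is given by a surjection
$\pi\colon X\to M$ with local sections, a bundle gerbe $(Q,Y,X^{[2]})$, and
the following smooth maps.
\begin{enumerate}
\item[(i)] A product $z\circ y\in Y_{(x_0,x_2)}$ for $z\in Y_{(x_1,x_2)}$
and $y\in Y_{(x_0,x_1)}$, and a product
$p\circ q\colon z\circ y\To z'\circ y'$ for $p\colon z\To z'$ and
$q\colon y\To y'$. The latter is equivariant in each factor, and
$(p'p)\circ(q'q)=(p'\circ q')(p\circ q)$.
\item[(ii)] An associator
$a(w,z,y)\colon(w\circ z)\circ y\To w\circ(z\circ y)$, natural in all three
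variables, which satisfies
\begin{equation}\label{eq:pent}
a(v,w,z\circ y)\,a(v\circ w,z,y)
=(1\circ a(w,z,y))\,a(v,w\circ z,y)\,(a(v,w,z)\circ1).
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[\S12.1]{Ste1}}]\label{def:triv}
$Q$ is \emph{trivial} if there is a bundle gerbe $(R,W,X)$ together with
maps as in (i) and (ii) whose leftmost variable lies in $W$ or $R$. Thus
$w\circ y\in W_{x_0}$ for $w\in W_{x_1}$ and $y\in Y_{(x_0,x_1)}$, there is
a product $r\circ q\in R$ with the properties in (i), and there is a natural
$\theta(w,z,y)\colon(w\circ z)\circ y\To w\circ(z\circ y)$ in $R$.
Equation~\eqref{eq:pent} is required for $v\in W$, with $\theta$ in the four
places where $v$ is involved.
\end{definition}

\begin{definition}\label{def:conn}
A \emph{connection} on $Q$ consists of a one form $\nabla$ on $Q$, a two
form $f$ on $Y$ and a one form $\rho$ on the manifold of composable pairs
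$(z,y)$, such that
\begin{gather}
\nabla(q\lambda)=\nabla(q)+\dlog\lambda,\quad
\nabla(q'q)=\nabla(q')+\nabla(q),\quad
d\nabla(q)=f(y')-f(y),\label{eq:c1}\\
\nabla(p\circ q)=\nabla(p)+\nabla(q)+\rho(z,y)-\rho(z',y'),\label{eq:c2}\\
\nabla(a(w,z,y))=\rho(w,z)+\rho(w\circ z,y)-\rho(w,z\circ y)-\rho(z,y),
\label{eq:c3}\\
d\rho(z,y)=f(z)+f(y)-f(z\circ y).\label{eq:c4}
\end{gather}
Here $\lambda\in\cstar$. A \emph{2-curving} is a three form $K$ on $X$ with
$df(y)=K(x_1)-K(x_0)$ for $y\in Y_{(x_0,x_1)}$.
\end{definition}

\begin{note}
Equations~\eqref{eq:c1} say that $\nabla$ is a bundle gerbe connection with
curving $f$. By \eqref{eq:c4} its three curvature $\omega$ satisfies
$\delta\omega=0$ on $X^{[3]}$, where $\delta$ is the alternating sum over
faces. This is all that \cite[Definition 10.1]{Ste1} demands, so our
existence statement contains the one made there.

Equations~\eqref{eq:c2}--\eqref{eq:c4} hold for the connection built in
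\cite[\S10.2]{Ste1}, once the form $\beta$ there is absorbed into $\rho$,
and they are used in \cite[\S11.2]{Ste1}. They cannot be omitted from part
(3) of the theorem. To see this let $X=\coprod U_i$ for a good cover, let
$Y=X^{[2]}$, and let $Q$ and $a$ be trivial. Given any closed four form
$\Theta$, solve $dK_i=\Theta$ and $df_{ij}=K_j-K_i$. Then $f$ is a curving
with $\delta\omega=0$, whatever the periods of $\Theta$.
\end{note}

\section{Construction of the exact sequence}\label{sec:seq}

\subsection{Sheaves}
Fix a small full subcategory of the manifolds over $M$ which is closed under
passing to open subsets and contains the manifolds used below. By a sheaf we
mean a sheaf on this category for open covers. Examples are $\ucs$ (smooth
$\cstar$ valued functions), $\Omega^p$, and the free abelian sheaf $\Z[N]$
on the maps into $N$ over $M$. In particular $\Z[M]=\Z$. We use three
standard facts.
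\begin{enumerate}
\item[(S1)] Exactness can be tested on the stalks at points of objects of
the category. A stalk of a free abelian sheaf is the free abelian group on
the germs of generators.
\item[(S2)] $\Hom(\Z[N],F)=F(N)$ and $\Ext^n(\Z[N],F)=H^n(N;F)$. The latter
holds because restriction to the open sets of $N$ is exact and takes
injective sheaves to flasque ones. As sheaves of forms are fine,
$\Ext^n(\Z[N],\Omega^p)=0$ for $n>0$ and $N=M,X,Y$.
\item[(S3)] Sheaf cohomology on $M$ is computed by alternating \v Cech
cochains. A cochain lifts through a locally surjective map of sheaves after
the cover is refined, and connecting homomorphisms are computed by lifting
and applying $\delta$ \cite[II.5]{God}.
\end{enumerate}

\subsection{Triangles and tetrahedra}
A \emph{triangle} is a triple of edges $y_{ij}\in Y_{(x_i,x_j)}$,
$0\le i<j\le2$, together with an element
$t\colon y_{02}\To y_{12}\circ y_{01}$ of $Q$. An \emph{$n$-simplex}
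consists of vertices $x_0,\dots,x_n$ in one fibre of $X$, an edge $y_{ij}$
for each $i<j$, and a triangle $t_{ijk}$ on the corresponding edges for each
$i<j<k$. No equations are imposed. Let $\Sigma_n$ be the sheaf of
$n$-simplices, so that $\Sigma_0=X$ and $\Sigma_1=Y$. The face map $d_k$
omits the vertex $x_k$, and $\partial=\sum(-1)^kd_k$.

A tetrahedron $\tau\in\Sigma_3$ gives two elements in the same fibre of $Q$.
Let $\eps(\tau)\in\cstar$ be their ratio:
\begin{equation}\label{eq:eps}
a(y_{23},y_{12},y_{01})\,(t_{123}\circ1)\,t_{013}
=(1\circ t_{012})\,t_{023}\;\eps(\tau).
\end{equation}
If $t$ is a triangle with $d_kt=y$, and $q\colon y\To y'$, we can
\emph{move} this edge to $y'$. The resulting triangle is
\[
q\cdot_0t=(q\circ1)\,t,\qquad q\cdot_1t=t\,q^{-1},\qquad
q\cdot_2t=(1\circ q)\,t .
\]
To move an edge of a tetrahedron is to move it in both faces containing it.

\begin{lemma}\label{lem:eps}
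\leavevmode
\begin{enumerate}
\item[(a)] Multiplying the face $d_k\tau$ by $\lambda$ multiplies
$\eps(\tau)$ by $\lambda^{(-1)^k}$.
\item[(b)] Moving an edge of $\tau$ does not change $\eps(\tau)$.
\item[(c)] On a $4$-simplex,
$\eps_{1234}\,\eps_{0134}\,\eps_{0123}=\eps_{0234}\,\eps_{0124}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Moving $y_{02}$ or $y_{13}$ changes neither composite in
\eqref{eq:eps}, and moving $y_{03}$ multiplies both on the right by
$q^{-1}$. By naturality of $a$, moving $y_{01}$, $y_{12}$ or $y_{23}$
multiplies both on the left by $1\circ(1\circ q)$, $1\circ(q\circ1)$ or
$q\circ(1\circ1)$ respectively. This proves (b).

A bracketing $\beta$ of $y_{34}\circ y_{23}\circ y_{12}\circ y_{01}$ is a
triangulation of the pentagon $01234$, and its three triangles compose to
give $P_\beta\colon y_{04}\To\beta$. Each of the five factors
$\alpha\colon\beta\To\beta'$ in \eqref{eq:pent} changes the diagonal of one
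quadrilateral $ijkl$. By \eqref{eq:eps} and naturality,
$\alpha P_\beta=P_{\beta'}\,\eps_{ijkl}$. The quadrilaterals are $0234$ and
$0124$ on the left of \eqref{eq:pent}, and $0123$, $0134$ and $1234$ on the
right. This proves (c).
\end{proof}

\begin{lemma}\label{lem:cone}
The complex
$\cdots\to\Z[\Sigma_2]\to\Z[\Sigma_1]\to\Z[\Sigma_0]\to\Z\to0$ is exact.
\end{lemma}

\begin{proof}
We work with germs in one stalk. Choose a vertex $o$. For each vertex $x$
choose an edge $\kappa x$ from $o$ to $x$. For each edge $y$ from $x$ to
$x'$ choose a triangle $\kappa y$ with faces $y,\kappa x',\kappa x$. These
germs exist because $X\to M$, $Y\to X^{[2]}$ and $Q\to Y^{[2]}$ have local
sections. The choices extend every simplex $\xi$ to a simplex $\kappa\xi$
with new first vertex $o$. Put $\kappa1=o$ for $1\in\Z$. Then
$d_0\kappa=\mathrm{id}$ and $d_{k+1}\kappa=\kappa d_k$, so
$\partial\kappa+\kappa\partial=\mathrm{id}$.
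\end{proof}

\subsection{The sheaf $E$ and the four class}
Let $E$ be the quotient of $\ucs\oplus\Z[\Sigma_2]$ by the relations
\begin{equation}\label{eq:rel}
\tri{t_{123}}-\tri{t_{023}}+\tri{t_{013}}-\tri{t_{012}}=\iota\eps(\tau),
\qquad\tau\in\Sigma_3.
\end{equation}
Here $E$ is written additively, and $\iota\lambda$ and $\tri t$ are the
classes of $\lambda\in\ucs$ and of a triangle $t$. Define
$\partial\colon E\to\Z[Y]$ by $\partial\iota\lambda=0$ and
$\partial\tri t=y_{12}-y_{02}+y_{01}$.

\begin{proposition}\label{prop:seq}
The sequence \eqref{eq:seq} is exact.
\end{proposition}

\begin{proof}
Extend $\eps$ to a homomorphism on $\Z[\Sigma_3]$ and work in a stalk. If
$\iota\lambda=0$ then $\lambda=\eps(c)$ for some $3$-cycle $c$. By
Lemma~\ref{lem:cone} $c$ is a boundary, so $\lambda=1$ by
Lemma~\ref{lem:eps}(c). Every $2$-cycle is also a boundary, so by
\eqref{eq:rel} its class in $E$ lies in the image of $\iota$. Exactness at
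the remaining terms is Lemma~\ref{lem:cone}.
\end{proof}

Break \eqref{eq:seq} into short exact sequences
\begin{equation}\label{eq:short}
0\to\ucs\to E\to I\to0,\quad 0\to I\to\Z[Y]\to J\to0,\quad
0\to J\to\Z[X]\to\Z\to0 .
\end{equation}

\begin{definition}
The \emph{four class} $D_4(Q)$ is the image of $1$ under the connecting
homomorphisms
\[
H^0(M;\Z)\to H^1(M;J)\to H^2(M;I)\to H^3(M;\ucs)\cong H^4(M;\Z),
\]
the last of which comes from the exponential sequence.
\end{definition}

No choices are involved, so this establishes Theorem~\ref{thm:main}(1). It
remains to locate the structure of $Q$ inside $E$. Locally any triangle is
the face $d_0$ of a tetrahedron, so Lemma~\ref{lem:eps}(a) and
\eqref{eq:rel} give $\tri{t\lambda}=\tri t+\iota\lambda$.

\begin{lemma}\label{lem:arrows}
There is a map $q\mapsto[q]$ from $Q$ to $E$ with
$\tri{q\cdot_kt}=\tri t+(-1)^k[q]$ whenever $q\cdot_kt$ is defined. It
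satisfies
\begin{equation}\label{eq:e1}
[q\lambda]=[q]+\iota\lambda,\qquad[q'q]=[q']+[q],\qquad\partial[q]=y'-y .
\end{equation}
\end{lemma}

\begin{proof}
Let $q\colon y\To y'$. Locally $y=d_kt$ for some triangle $t$ and some $k$;
put $\Delta(t,k)=(-1)^k(\tri{q\cdot_kt}-\tri t)$. Suppose that also
$y=d_lt'$, say with $l\le k$. Glue $t$ to $t'$ along $y$, and add the missing
edge and the two missing triangles. This gives, locally, a tetrahedron
$\tau$ with $d_l\tau=t$ and $d_{k+1}\tau=t'$. Move the common edge by $q$.
By Lemma~\ref{lem:eps}(b) the right side of \eqref{eq:rel} does not change,
while the left side changes by $(-1)^{k+l}(\Delta(t,k)-\Delta(t',l))$. So
$\Delta(t,k)$ is independent of $(t,k)$, and these local sections patch to a
section $[q]$. Equations~\eqref{eq:e1} follow on taking $k=0$.
\end{proof}

Regard the identity of $z\circ y$ as a triangle with faces $z$, $z\circ y$,
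$y$, and let $\mu(z,y)$ be its class in $E$. Thus
$\partial\mu(z,y)=z+y-z\circ y$.

\begin{lemma}\label{lem:mu}
The following identities hold in $E$:
\begin{align}
\tri t&=[t]+\mu(y_{12},y_{01}),\label{eq:e0}\\
[p\circ q]&=[p]+[q]+\mu(z,y)-\mu(z',y'),\label{eq:e2}\\
[a(w,z,y)]&=\mu(w,z)+\mu(w\circ z,y)-\mu(w,z\circ y)-\mu(z,y).\label{eq:e3}
\end{align}
\end{lemma}

\begin{proof}
Moving the edge $y_{02}$ of a triangle $t$ by the element $t$ of $Q$ gives
an identity triangle. This proves \eqref{eq:e0}. The triangle $p\circ q$ is
obtained from the identity of $z\circ y$ by moving two edges, so
$\tri{p\circ q}=\mu(z,y)+[p]+[q]$. With \eqref{eq:e0} this gives
\eqref{eq:e2}. Finally take the tetrahedron with
$(y_{23},y_{12},y_{01})=(w,z,y)$ in which $t_{012}$, $t_{123}$ and $t_{013}$
are identities and $t_{023}=a(w,z,y)$. It has $\eps=1$, so \eqref{eq:rel}
and \eqref{eq:e0} give \eqref{eq:e3}.
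\end{proof}

\section{Connections and 2-curvings}\label{sec:conn}

By (S2) we may regard forms $f$ on $Y$ and $K$ on $X$ as homomorphisms on
$\Z[Y]$ and $\Z[X]$. The condition for a 2-curving is then $K\partial=df$.

\begin{lemma}\label{lem:conn}
Connections on $Q$ correspond to pairs of homomorphisms
$A\colon E\to\Omega^1$ and $f\colon\Z[Y]\to\Omega^2$ with $A\iota=\dlog$ and
$f\partial=dA$.
\end{lemma}

\begin{proof}
Given $A$ and $f$, put $\nabla(q)=A[q]$ and $\rho=A\mu$. Then
\eqref{eq:c1}--\eqref{eq:c4} are the images of \eqref{eq:e1},
\eqref{eq:e2}, \eqref{eq:e3} and the formula for $\partial\mu$.

Given a connection, put $A\iota=\dlog$ and
$A\tri t=\nabla(t)+\rho(y_{12},y_{01})$. Apply $\nabla$ to \eqref{eq:eps}
and expand by \eqref{eq:c1}--\eqref{eq:c3}. The terms
$\rho(y_{23}\circ y_{12},y_{01})$ and $\rho(y_{23},y_{12}\circ y_{01})$
cancel, leaving
\[
A\tri{t_{123}}-A\tri{t_{023}}+A\tri{t_{013}}-A\tri{t_{012}}=\dlog\eps(\tau).
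\]
So $A$ is well defined on $E$, and $dA=f\partial$ by \eqref{eq:c1} and
\eqref{eq:c4}. The two constructions are inverse to each other by
\eqref{eq:e0} and the case $k=1$ of Lemma~\ref{lem:arrows}.
\end{proof}

\begin{proposition}\label{prop:conn}
There is a commutative diagram
\begin{equation}\label{eq:ladder}
\begin{CD}
\ucs @>\iota>> E @>\partial>> \Z[Y] @>\partial>> \Z[X] @>\partial>> \Z\\
@VV{\dlog}V @VVAV @VVfV @VVKV @VV{\Theta}V\\
\Omega^1_{\mathrm{cl}} @>>> \Omega^1 @>d>> \Omega^2 @>d>> \Omega^3 @>d>>
\Omega^4_{\mathrm{cl}}
\end{CD}
\end{equation}
where $\Omega^p_{\mathrm{cl}}$ denotes closed forms. Every pair $(A,f)$ as
in Lemma~\ref{lem:conn} extends to such a diagram.
\end{proposition}

\begin{proof}
By (S2), $\Ext^n(-,\Omega^p)$ vanishes on $\Z$, $\Z[X]$ and $\Z[Y]$ for all
$n>0$. By \eqref{eq:short} it then vanishes on $J$, and hence on $I$. So in
each sequence of \eqref{eq:short}, a homomorphism from the first term to
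$\Omega^p$ extends to the middle term.

Extend $\dlog$ to $A$ on $E$. Then $dA$ kills $\ucs$, so it is defined on
$I$; extend it to $f$ on $\Z[Y]$. Then $df$ kills $I$, so it is defined on
$J$; extend it to $K$ on $\Z[X]$. Finally $dK$ kills $J$, so it defines
$\Theta$ on $\Z$.
\end{proof}

A homomorphism $\Theta\colon\Z\to\Omega^4_{\mathrm{cl}}$ is a closed four
form on $M$, and the last square says that $dK=\pi^*\Theta$. This proves
Theorem~\ref{thm:main}(2).

\section{The \v Cech, Deligne and de Rham classes}\label{sec:comp}

Choose sections $\sigma_i$ of $\pi$ over an open cover $\{U_i\}$. By (S3),
after refining the cover there are alternating cochains $b_{ij}$ in $\Z[Y]$,
$e_{ijk}$ in $E$ and $g_{ijkl}$ in $\ucs$ with
\begin{equation}\label{eq:cech}
\partial b=\delta\sigma,\qquad\partial e=\delta b,\qquad\iota g=\delta e,
\end{equation}
and $g$ represents $D_4(Q)$.

\begin{note}
The lifting in (S3) does not use the group structure. So for ordered indices
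one may take $b_{ij}$ to be a section of $Y$ and $e_{ijk}=\tri{t_{ijk}}$ for
a triangle $t_{ijk}$. By \eqref{eq:rel}, $g_{ijkl}$ is then $\eps$ of the
resulting tetrahedron. Up to inversion, which is a sign convention, this is
the cocycle $\epsilon_{ijkl}$ of \cite[\S11.1]{Ste1}.
\end{note}

\begin{proposition}\label{prop:comp}
A connection and 2-curving determine a class in the Deligne group
$H^3(M;\ucs\to\Omega^1\to\Omega^2\to\Omega^3)$ which maps to $D_4(Q)$. The
class of $\Theta$ in $H^4(M;\C)$ is $2\pi\sqrt{-1}\,D_4(Q)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conn} the data give a diagram \eqref{eq:ladder}. The only
cohomology sheaf of the complex $P=(\ucs\to E\to\Z[Y]\to\Z[X])$ is $\Z$, in
degree three, so $H^3(M;P)=H^0(M;\Z)$. The Deligne class is the image of $1$
under the chain map $(\mathrm{id},A,f,K)$. By \eqref{eq:cech} it is
represented by
\[
\bigl(g_{ijkl},\;A(e_{ijk}),\;f(b_{ij}),\;K(\sigma_i)\bigr),
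\]
with the signs of \cite[\S11.2]{Ste1}, so it maps to $D_4(Q)$.

The lower row of \eqref{eq:ladder}, with zeros at both ends, is exact on $M$
by the Poincar\'e lemma. By naturality its three connecting homomorphisms
take $\Theta$ to $[\dlog g]\in H^3(M;\Omega^1_{\mathrm{cl}})$. The
exponential sequence $2\pi\sqrt{-1}\,\Z\to\Omega^0\to\ucs$ maps to
$\C\to\Omega^0\to\Omega^1_{\mathrm{cl}}$, so a fourth connecting
homomorphism takes $[\dlog g]$ to $2\pi\sqrt{-1}\,D_4(Q)$. The composite of
these four homomorphisms is the de Rham map.
\end{proof}

This is Theorem~\ref{thm:main}(3).

\section{Trivial bundle 2-gerbes}\label{sec:triv}

\begin{lemma}\label{lem:triv}
If $Q$ is trivial then $D_4(Q)=0$.
\end{lemma}

\begin{proof}
Adjoin a vertex $*$ to each fibre of $X$ and regard $w\in W_x$ as an edge
from $x$ to $*$. Enlarge $\Sigma_n$ by allowing $*$ as the last vertex, with
the triangles ending at $*$ taken from $R$. Define $\eps$ on the new
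tetrahedra by \eqref{eq:eps} with $\theta$ in place of $a$. The proof of
Lemma~\ref{lem:eps} is unchanged. So is that of Lemma~\ref{lem:cone}, since
the cone only adds a first vertex. Proposition~\ref{prop:seq} therefore
gives an exact sequence
\[
0\to\ucs\to\bar E\to\Z[Y\sqcup W]\to\Z[X\sqcup M]\to\Z\to0 .
\]
The sequence \eqref{eq:seq} maps to this one by the identity at both ends,
so the two define the same class. But now $1$ lifts to the global section
$*$, so the first connecting homomorphism kills it.
\end{proof}

\begin{proposition}\label{prop:triv}
If $D_4(Q)=0$ then $Q$ is trivial.
\end{proposition}

\begin{proof}
After refining the cover we have $g=\delta h$. Replacing $e$ by $e-\iota h$
in \eqref{eq:cech}, we may assume that $\delta e=0$.

Consider chains $c\in\Z[Y]$, each labelled by an index $i$, with
$\partial c=\sigma_i-x$ for a point $x$ of $\pi^{-1}(U_i)$. If $c,c',c''$
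have the same $x$ and labels $i,j,k$, put
\begin{equation}\label{eq:R}
R(c,c')=\{r\in E:\partial r=c'-c-b_{ij}\},\qquad r'\cdot r=r'+r+e_{ijk},
\end{equation}
where $r\in R(c,c')$ and $r'\in R(c',c'')$. Since $c'-c-b_{ij}$ is a cycle,
Proposition~\ref{prop:seq} shows that $R(c,c')$ is a $\ucs$ torsor, that is,
the sheaf of sections of a principal $\cstar$ bundle. The product lies in
$R(c,c'')$ because $\partial e=\delta b$, and it is associative because
$\delta e=0$.

Following \cite[\S12.1]{Ste1}, let $W\to X$ have fibre
$\coprod_iY_{(x,\sigma_i(\pi x))}$ at $x$. Its points are labelled chains,
so \eqref{eq:R} defines a bundle gerbe $(R,W,X)$. Let $w\circ y$ be the
product in $Y$, with the label of $w$. For $r\in R(w,w')$ and
$q\colon y\To y'$ put
\[
r\circ q=r+[q]+\mu(w,y)-\mu(w',y'),\qquad\theta(w,z,y)=[a(w,z,y)].
\]
These are maps of sheaves, hence smooth. Applying $\partial$ shows that they
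lie in $R(w\circ y,w'\circ y')$ and
$R((w\circ z)\circ y,w\circ(z\circ y))$ respectively, since $b_{ii}=0$. By
\eqref{eq:e1}, $r\circ q$ is equivariant in each factor and
\[
(r'\circ q')\cdot(r\circ q)
=r'+r+e_{ijk}+[q']+[q]+\mu(w,y)-\mu(w'',y'')=(r'\cdot r)\circ(q'q).
\]
Next, $e_{ijk}=0$ when two indices agree. So by \eqref{eq:e2} and
\eqref{eq:e3}, both $\theta(w',z',y')\cdot((r\circ p)\circ q)$ and
$(r\circ(p\circ q))\cdot\theta(w,z,y)$ are equal to
\[
r+[p]+[q]+\mu(w,z)+\mu(w\circ z,y)-\mu(w',z'\circ y')-\mu(z',y').
\]
Hence $\theta$ is natural. Its pentagon equation involves only one label.
For a fixed label, $q\mapsto[q]$ preserves both products by \eqref{eq:e1}
and \eqref{eq:e2}, so that equation is the image of \eqref{eq:pent}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} for bundle 2-gerbes.

\section{Stable bundle 2-gerbes}\label{sec:stable}

In a \emph{stable bundle 2-gerbe} \cite[\S7.2]{Ste1} the product of
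Definition~\ref{def:b2g} is replaced by a stable morphism. Written out, the
definition supplies Lemma~\ref{lem:eps} directly.

The stable morphism is a principal $\cstar$ bundle over the triples of edges
$(y_{12},y_{02},y_{01})$, with commuting actions of $Q$ at the three edges.
Let $T$ be its dual, and call the points of $T$ triangles. We write the
actions as $q\cdot_kt$. They are equivariant in $t$, and
$(q\lambda)\cdot_kt=(q\cdot_kt)\lambda^{(-1)^k}$.

Stable morphisms are composed by tensoring and dividing by the action of the
middle bundle gerbe. The associator is therefore an isomorphism
$T_{123}\otimes T_{013}\to T_{012}\otimes T_{023}$ compatible with moving
each of the six edges. For $y_{02}$ and $y_{13}$ this says that it is defined
on the quotients, and for the other four that it is a transformation. Write
it as
\[
t_{123}\otimes t_{013}\longmapsto(t_{012}\otimes t_{023})\,\eps(\tau).
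\]
Such isomorphisms correspond to functions $\eps$ satisfying
Lemma~\ref{lem:eps}(a) and (b). The pentagon axiom, evaluated on the
triangles of a $4$-simplex, is (c).

A \emph{connection} is now a pair $(\nabla,f)$ satisfying \eqref{eq:c1},
together with a connection form $A$ on $T$ such that
\[
A(q\cdot_kt)=A(t)+(-1)^k\nabla(q),\qquad dA(t)=f(\partial t),\qquad
A(\partial\tau)=\dlog\eps(\tau);
\]
compare \cite{Wal}. A \emph{trivialisation} is as in
Definition~\ref{def:triv}, with a stable morphism for the product
\cite[Chapter 13]{Ste1}. It thus consists of a bundle gerbe $(R,W,X)$, a
$\cstar$ bundle $S$ of triangles with last vertex $*$, carrying its three
actions, and an extension of $\eps$ to the new tetrahedra which still
satisfies (a)--(c).

\begin{proposition}
Theorem~\ref{thm:main} holds for stable bundle 2-gerbes.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cone}, Proposition~\ref{prop:seq} and
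Lemma~\ref{lem:arrows} use only the properties just listed.
Lemma~\ref{lem:conn} is immediate from \eqref{eq:rel} and
Lemma~\ref{lem:arrows}, with $A(t)=A\tri t$ and $\nabla(q)=A[q]$.
Propositions~\ref{prop:conn} and~\ref{prop:comp} and Lemma~\ref{lem:triv}
then apply as they stand.

Suppose that $D_4(Q)=0$, and define $(R,W,X)$ by \eqref{eq:R}. The torsor
$R(c,c')$ is unchanged when the same edge is added to $c$ and $c'$. Also,
adding an element of $E$ to either factor of $r'\cdot r$ adds it to the
product. For $w_0\in W_{x_0}$, $w_1\in W_{x_1}$ and $y\in Y_{(x_0,x_1)}$ put
\[
S_{(w_1,w_0,y)}=R(w_0,w_1+y),\qquad r\cdot_0s=r\cdot s,\quad
r\cdot_1s=s\cdot r^{-1},\quad q\cdot_2s=s+[q].
\]
These actions commute. A tetrahedron ending at $*$ has faces
$s_{12},s_{02},s_{01}\in S$ and $t_{012}\in T$. Both $s_{12}\cdot s_{01}$
and $s_{02}+\tri{t_{012}}$ lie in $R(w_0,w_2+y_{12}+y_{01})$, so we may
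define $\eps$ on it by
\[
s_{12}\cdot s_{01}=s_{02}+\tri{t_{012}}+\iota\eps_{012*}.
\]
Property (a) is clear. Property (b) holds for the edges $y_{ij}$ by
Lemma~\ref{lem:arrows}, and for the edges $w_i$ by associativity of
\eqref{eq:R}. For (c), evaluate $s_{23}\cdot s_{12}\cdot s_{01}$ in both ways
and cancel $s_{03}$:
\[
\tri{t_{123}}+\tri{t_{013}}+\iota(\eps_{123*}\,\eps_{013*})
=\tri{t_{012}}+\tri{t_{023}}+\iota(\eps_{012*}\,\eps_{023*}).
\]
By \eqref{eq:rel} this says that
$\eps_{123*}\,\eps_{013*}\,\eps_{0123}=\eps_{023*}\,\eps_{012*}$, which is
(c).
\end{proof}

\end{document}
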